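\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathcal{K}}

\title{On disjoint chains of faces in zonotopes and other polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lockeberg conjectured that for every partition $d=d_1+\dots+d_k$, any two vertices of a $d$-polytope are joined by $k$ disjoint chains of faces of dimensions $d_1,\dots,d_k$. We prove this for all zonotopes when $k=2$. For arbitrary partitions we prove it for stable set, matching and order polytopes, and for polytopes with at most $d+5$ vertices or at most $d+3$ facets.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Balinski~\cite{Bal} and Menger, any two vertices of a $d$-polytope are joined by $d$ edge paths that meet only at their ends. Paths can also be built from faces of higher dimension. Their connectivity was studied by Sallee~\cite{Sal}, and sharp bounds were obtained by Athanasiadis~\cite{Ath}. In those results two paths count as disjoint when they use different faces, although the faces may touch. Lockeberg asked for paths of faces that are disjoint as point sets.

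Let $v,w$ be distinct vertices of a convex $d$-polytope $P$. An {\bf $m$-chain} is a sequence of $m$-faces in which consecutive members intersect in an $(m-1)$-face. It runs from $v$ to $w$ if its first member contains $v$ and its last member contains $w$. Its {\bf support} is the union of its members. For a partition $d=d_1+\dots+d_k$ into positive integers, a {\bf system of type $(d_1,\dots,d_k)$} consists of a $d_i$-chain from $v$ to $w$ for each $i$, such that any two of the supports intersect in $\{v,w\}$.

Lockeberg's conjecture, recorded in Kalai's survey~\cite{Kal}, says that systems of all types exist for every $P$, $v$ and $w$. It is trivial for $k=1$, it is Balinski's theorem for $k=d$, and it follows from planarity for $d\le 3$. We know of no other published cases. Our main result settles the case of two chains for zonotopes:

\begin{theorem}\label{thm:zonotope}
Any two vertices of a $d$-dimensional zonotope are joined by a system of type $(m,d-m)$, for each $1\le m\le d-1$.
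\end{theorem}

The graph of the support of an $r$-chain is $r$-connected, since each member has an $r$-connected graph and consecutive members share at least $r$ vertices. So Theorem~\ref{thm:zonotope} also gives the types $(m,1,\dots,1)$, and hence the whole conjecture for four-dimensional zonotopes. Our second result allows any number of chains.

\begin{theorem}\label{thm:all}
Two vertices $v,w$ of a $d$-polytope $P$ are joined by a system of type $(d_1,\dots,d_k)$ in each of the following cases.
\begin{enumerate}
\item[(a)] Some face of $P$ is combinatorially equivalent to a zonotope, with $v$ and $w$ corresponding to opposite vertices.
\item[(b)] $P$ has at most $d+\max(k,3)$ facets.
\item[(c)] $P$ has at most $d+2+\max(k,3)$ vertices.
\end{enumerate}
In particular, Lockeberg's conjecture holds for the stable set polytope of every graph, for the order polytope of every poset, and for all their faces.
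\end{theorem}

The last statement includes cubes, matching and perfect matching polytopes, and Birkhoff polytopes. The sum of the dimensions cannot be increased in either theorem, because faces that meet only at a vertex of degree $d$ use disjoint sets of edges there. We do not settle the conjecture for general polytopes. For arbitrary pairs of vertices of zonotopes, the first type that we leave open is $(2,2,1)$.

\section{Proofs of the results}

The existence of a system depends only on the face lattice. Two $m$-faces containing a common $(m-1)$-face are equal or may be consecutive in a chain; we drop repetitions without comment. For a face $R$ of $P$, the quotient $P/R$ is the polytope whose faces correspond to the faces of $P$ containing $R$. For a vertex $u$, it is the section of $P$ by a hyperplane separating $u$ from the other vertices. We refer to~\cite{Zie} for quotients and zonotopes.

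We use the following standard fact, which is the main step in the usual proof of Balinski's theorem.
\begin{itemize}
\item[$(*)$] If $G$ is a facet of a polytope, then the vertices outside $G$ induce a connected graph, and every vertex of $G$ has a neighbor outside $G$.
\end{itemize}
Indeed, take an affine function that is zero on $G$ and positive on the rest of the polytope. From any vertex, an increasing edge path leads to the face where the function is largest. By polarity, $(*)$ shows that any two facets avoiding a given vertex are joined by a chain of such facets.

The first three lemmas lower the dimension by one. In them, $\lambda=(d_1,\dots,d_k)$ is a partition of $d\ge 2$ and $\lambda^-=(d_1-1,d_2,\dots,d_k)$, where a zero part is omitted. The parts may be listed in any order.

\begin{lemma}\label{lem:facet}
Let $G$ be a facet of $P$ containing $v$ and $w$. If they are joined in $G$ by a system of type $\lambda^-$, then they are joined in $P$ by a system of type $\lambda$.
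\end{lemma}

\begin{proof}
We keep the chains of dimensions $d_2,\dots,d_k$. If $d_1=1$, we add an edge path that meets $G$ only in $v$ and $w$, which exists by $(*)$.

Suppose $d_1\ge2$, and let $E_1,\dots,E_\ell$ be the given $(d_1-1)$-chain. It suffices to find a $d_1$-chain from $v$ to $w$ whose support meets $G$ only in $E_1\cup\dots\cup E_\ell$. If $\ell=1$, take a $d_1$-face that contains $E_1$ and does not lie in $G$.

If $\ell>1$, put $R=E_j\cap E_{j+1}$ for $j<\ell$. Then $E_j$ and $E_{j+1}$ are vertices of the facet $G/R$ of $P/R$. By $(*)$ they are joined by an edge path meeting $G/R$ only at its ends. Its edges form a $d_1$-chain in $P$ whose first member contains $E_j$ and whose last member contains $E_{j+1}$. Each member intersects $G$ in $E_j$, $E_{j+1}$ or $R$. Concatenating these chains gives the one we need.
\end{proof}

\begin{lemma}\label{lem:figure}
Let $u$ be a common neighbor of $v$ and $w$. If the vertices of $P/u$ corresponding to the edges $uv$ and $uw$ are joined by a system of type $\lambda^-$, then $v$ and $w$ are joined in $P$ by a system of type $\lambda$.
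\end{lemma}

\begin{proof}
Regard the members of the given chains as faces of $P$ containing $u$, which raises their dimensions by one. Members of different chains then intersect in $\{u\}$, $uv$ or $uw$. If $d_1\ge2$, the first chain has become a $d_1$-chain from $v$ to $w$. If $d_1=1$, we take the path $v,u,w$ as the first chain.

For $i\ge2$ we have a $(d_i+1)$-chain $G_1,\dots,G_\ell$. The facets of $G_j$ avoiding $u$ are joined by chains among themselves, and they cover all vertices of $G_j$ except $u$. Choose a facet $R$ of $G_j\cap G_{j+1}$ avoiding $u$. In each of $G_j$ and $G_{j+1}$, the second facet containing $R$ meets $G_j\cap G_{j+1}$ exactly in $R$, so it avoids $u$. Hence $G_1\cup\dots\cup G_\ell$ contains a $d_i$-chain from $v$ to $w$ that avoids $u$.

A face avoiding $u$ meets $uv\cup uw$ in a subset of $\{v,w\}$. Only the first of our new chains contains $u$, so they form a system.
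\end{proof}

\begin{lemma}\label{lem:zone}
Let $v,w$ be vertices of a $d$-dimensional zonotope $Z$ that lie in no common facet. Suppose that an edge at $v$ is parallel to an edge at $w$, and let $\pi$ be the projection along these edges. If $d_1\ge2$ and the vertices $\pi(v),\pi(w)$ of the zonotope $\pi(Z)$ are joined by a system of type $\lambda^-$, then $v$ and $w$ are joined in $Z$ by a system of type $\lambda$.
\end{lemma}

\begin{proof}
Every edge direction of $Z$ is the direction of a Minkowski summand. So each fiber of $\pi\colon Z\to\pi(Z)$ is a segment of positive length, with a lower and an upper endpoint. The fibers over $\pi(v)$ and $\pi(w)$ are the two given edges, and we may assume that $v$ is a lower endpoint.

For a face $F$ of $\pi(Z)$, the preimage $\widehat F$ is a face of $Z$ of dimension $\dim F+1$. The lower endpoints over $F$ form a union of facets of $\widehat F$, which we call the lower faces over $F$. They project to the cells of a subdivision of $F$. Thus they are joined by chains among themselves, and each lower face over a facet of $F$ lies in one of them. The same holds for upper faces.

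Replace every member $F$ of the first chain by $\widehat F$. This gives a $d_1$-chain from $v$ to $w$.

Let $F_1,\dots,F_\ell$ be the $i$th chain, where $i\ge2$. After shortening it, only $F_1$ contains $\pi(v)$ and only $F_\ell$ contains $\pi(w)$. Since $d_i\le d-2$, the face $\widehat F_1$ is proper and cannot contain both $v$ and $w$. So $\ell\ge2$. Put $R=F_1\cap F_2$. Starting at $v$, follow lower faces over $F_1$ to one that contains a lower face over $R$. If $w$ is a lower endpoint, continue to $w$ through lower faces over $F_2,\dots,F_\ell$. Otherwise pass through the $d_i$-face $\widehat R$ and continue through upper faces over $F_2,\dots,F_\ell$. The resulting $d_i$-chain meets the fibers over $\pi(v)$ and $\pi(w)$ only in $v$ and $w$.

Each new support projects into the old one, so two new supports can meet only in these two fibers. Hence they meet in $\{v,w\}$.
\end{proof}

To keep two chains apart we use hyperplanes of the normal fan. Write $Z=\sum_{a\in X}[-a,a]$, where $X$ is a set of pairwise nonparallel nonzero vectors spanning $\mathbb R^d$. We call the linear functions $\pm\langle a,\cdot\rangle$, for $a\in X$, the {\bf forms} of $Z$. Their zero sets cut out the normal fan of $Z$. Thus a form $x$ has a constant sign $x(F)\in\{+,0,-\}$ on the relatively open normal cone of each nonempty face $F$.

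If $x(F)\ne0$, then every nonempty face of $F$ has the same sign as $F$. In particular, \emph{faces on which some form has opposite signs are disjoint}. If $x(F)=0$, then $x$ comes from a generator of the zonotope $F$, and $F$ has vertices of both signs. On an edge, exactly one pair of opposite forms vanishes. For forms $x_1,\dots,x_j$, let $\K(x_1,\dots,x_j)$ be the complex of faces on which all of them have sign $+$.

\begin{lemma}\label{lem:region}
Let $1\le j<d$ and let $\K=\K(x_1,\dots,x_j)$ be nonempty.
\begin{enumerate}
\item[(i)] Every face of $\K$ lies in a face of $\K$ of dimension at least $d-j$.
\item[(ii)] For $1\le m\le d-j$, any two $m$-faces of $\K$ are joined by an $m$-chain in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F\in\K$ has dimension less than $d-j$, then its closed normal cone is pointed of dimension greater than $j$, so it has more than $j$ facets. Each $x_i$ is nonnegative on the cone and vanishes identically on at most one facet. Hence all $x_i$ are positive on the relative interior of some facet. This gives a face of $\K$ that properly contains $F$, and we repeat.

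(ii) We use the familiar passage from connected links to connected chains. Let $R$ be empty or a face of $\K$, with $\dim R\le m-2$. Let $\Gamma_R$ be the graph formed by the vertices and edges of $Z/R$ that correspond to faces in $\K$. We claim that $\Gamma_R$ is connected.

If $R$ is empty, join points in the open normal cones of two vertices of $\K$ by a generic segment. All $x_i$ stay positive along the segment, so the cones that it crosses give an edge path in $\K$.

If $R$ is nonempty, then $\dim Z/R\ge d-m+1>j$. The zero set of $x_i$ meets the closed normal cone of $R$ in a proper face. Thus the faces of $Z/R$ on which $x_i$ vanishes are exactly those containing a certain nonempty face $S_i$ of $Z/R$. Choose a vertex $p_i$ of each $S_i$. By Balinski's theorem, deleting $p_1,\dots,p_j$ from the graph of $Z/R$ leaves a connected graph, and this graph lies in $\Gamma_R$.

Suppose a deleted vertex $p$ belongs to $\Gamma_R$, so that no $S_i$ equals $\{p\}$. For each $i$, at most one neighbor $q$ of $p$ satisfies $q=p_i$ or $S_i\subseteq pq$. Since $p$ has more than $j$ neighbors, an edge of $\Gamma_R$ joins it to an undeleted vertex. This proves the claim.

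We now show, by descending induction on $\dim R$, that the $m$-faces of $\K$ containing $R$ are joined by chains in $\K$. This is clear for $\dim R=m-1$. For smaller $R$, every such $m$-face contains a face corresponding to a vertex of $\Gamma_R$. By induction, the $m$-faces at any one vertex of $\Gamma_R$ are joined by chains. By (i), the two ends of each edge of $\Gamma_R$ lie in a common $m$-face of $\K$. Since $\Gamma_R$ is connected, the induction step follows. The case $R=\emptyset$ is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zonotope}]
Put $r=d-m$. We may assume $m\ge r$. We use induction on $d$, the case of polygons being clear. Let $d\ge3$, so that $m\ge2$. If $v$ and $w$ lie in a common facet, we apply Lemma~\ref{lem:facet}, as that facet is a zonotope. If they do not, and they have parallel edges, we apply Lemma~\ref{lem:zone}. So we may assume that no edge at $v$ is parallel to an edge at $w$.

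The open normal cone of $w$ violates one of the facet inequalities of the normal cone of $v$, and vice versa. Hence there are forms $x,y$, an edge $e$ at $v$ and an edge $e'$ at $w$ with
\[
x(v)=+,\quad x(e)=0,\quad x(w)=-,\qquad\qquad
y(w)=+,\quad y(e')=0,\quad y(v)=-.
\]
Since $e$ and $e'$ are not parallel, $x$ and $y$ are linearly independent. It follows that $y(e)=-$ and $x(e')=-$.

Suppose first that $r=1$. The other ends of $e$ and $e'$ lie in $\K(-x,-y)$, and by Lemma~\ref{lem:region} they are joined by an edge path there. Adding $e$ and $e'$ gives a path from $v$ to $w$. On the other hand, $v\in\K(x)$ and $w\in\K(y)$, and these two complexes share a $(d-2)$-face of $\K(x,y)$. By Lemma~\ref{lem:region} their union contains a $(d-1)$-chain from $v$ to $w$. This chain is disjoint from $\K(-x,-y)$, so it meets the path only in $v$ and $w$.

Now suppose that $r\ge2$, so that $m,r\le d-2$. We begin by choosing the end faces of the two chains. By Lemma~\ref{lem:region}(i) for $\K(-y)$, there is an $m$-face $A\supseteq e$ with $y(A)=-$. Extend it to a sequence of faces $A=A_0\subset A_1\subset\dots\subset A_r=Z$ of consecutive dimensions. Put $B_0=\{v\}$, and let $B_i$ be an $i$-face of $A_i$ that contains $B_{i-1}$ and does not lie in $A_{i-1}$. Then $B_i\cap A_{i-1}=B_{i-1}$ for each $i$. So the $r$-face $B=B_r$ satisfies $A\cap B=\{v\}$.

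The sum of two points taken from the open normal cones of $A$ and $B$ lies in the open normal cone of $v$. Therefore no form vanishes on both $A$ and $B$. Choose a form $z$ with $z(B)=0$ and $z(v)=+$. Define $A'\supseteq e'$, $B'$ and $z'$ in the same way at $w$. The signs that we need are as follows.
\[
\begin{array}{c|cccc}
 & x & y & z & z'\\ \hline
A  & 0 & - & + & \\
A' & - & 0 &   & +\\
B  & + &   & 0 & \\
B' &   & + &   & 0
\end{array}
\]

By Lemma~\ref{lem:region}(i) applied to the zonotope $A$, some facet of $A$ has negative $x$-sign. That facet belongs to $\K(-x,-y)$, and likewise so does some facet of $A'$. Since $m\le d-2$, Lemma~\ref{lem:region} gives an $m$-chain that starts with $A$, ends with $A'$, and otherwise lies in $\K(-x,-y)$.

We lead the second chain through the three complexes
\[
\K(x,-z),\qquad \K(x,y),\qquad \K(y,-z').
\]
As before, a facet of $B$ lies in the first of them and a facet of $B'$ lies in the last. Let $p$ be a point in the open normal cone of $A$. At $-p$ we have $x=0$, $y>0$ and $z<0$, and a small perturbation makes $x$ positive as well. Thus $\K(x,y,-z)$ is nonempty. By Lemma~\ref{lem:region}(i) it contains a face of dimension $d-3\ge r-1$. So the first two complexes share an $(r-1)$-face, and by symmetry so do the last two. Since $r\le d-2$, applying Lemma~\ref{lem:region} in each complex gives an $r$-chain that starts with $B$, ends with $B'$, and otherwise lies in their union.

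It remains to compare the supports. Each entry below is either a form that has opposite signs on its row and column, or the intersection itself.
\[
\begin{array}{c|ccccc}
 & B & \K(x,-z) & \K(x,y) & \K(y,-z') & B'\\ \hline
A         & \{v\} & z & y & y  & y\\
\K(-x,-y) & x     & x & x & y  & y\\
A'        & x     & x & x & z' & \{w\}
\end{array}
\]
Hence the two supports intersect in $\{v,w\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a) By repeated use of Lemma~\ref{lem:facet}, it suffices to find systems of all types between opposite vertices of a zonotope. We use induction on the dimension. If all parts equal $1$, Balinski's theorem applies. Otherwise we may assume $d_1\ge2$. Opposite vertices lie in no common facet and have parallel edges, and their images under the projection along such edges are again opposite. So Lemma~\ref{lem:zone} completes the induction.

(b), (c) First let $d\le3$. The only type not covered by $k=1$ or $k=d$ is $(2,1)$. Take three edge paths from $v$ to $w$ that meet only at their ends. Two of them bound a closed disk in the boundary of $P$ that meets the third only in $v$ and $w$. The facets in this disk contain a $2$-chain from $v$ to $w$, as required.

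Now fix $k$, put $c=\max(k,3)$, and use induction on $d$. The case $d\le c$ follows from the previous paragraph or from Balinski's theorem. So let $d\ge c+1$. We may assume $d_1\ge2$, so that $\lambda^-$ also has $k$ parts.

In case (b), $P$ has at most $2d-1$ facets. Each vertex lies in at least $d$ of them, so some facet contains both $v$ and $w$. It has at most $(d-1)+c$ facets of its own, and Lemma~\ref{lem:facet} applies.

In case (c), adjacent vertices are covered by (a). If $v$ and $w$ are not adjacent, then each has at least $d$ neighbors among at most $2d-1$ other vertices. So they have a common neighbor $u$. The polytope $P/u$ has at most $(d-1)+2+c$ vertices, and Lemma~\ref{lem:figure} applies.

Finally, let $I,J$ be distinct stable sets of a graph. In the stable set polytope, with coordinates $t_a$, impose $t_a=1$ on $I\cap J$, $t_a=0$ outside $I\cup J$, and $t_a+t_b=1$ for each edge $ab$ inside the symmetric difference $I\triangle J$. These equations define a face. It is an affine cube with one coordinate for each connected component of the subgraph induced by $I\triangle J$, and $I,J$ are opposite vertices of it. So (a) applies.

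For two filters $I,J$ of a poset, no element of $I\setminus J$ is comparable to an element of $J\setminus I$. The same argument then works in the order polytope, with the equations $t_a=t_b$ for comparable $a,b\in I\triangle J$ in place of $t_a+t_b=1$. In both cases the cube is the smallest face containing the two vertices, so (a) also applies in every face that contains them.
\end{proof}

\end{document}
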